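\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsfonts}
\newtheorem{Lem}{Lemma}
\newtheorem{Def}{Definition}
\newtheorem{Cor}{Corollary}
\newtheorem{Assume}{Assumption}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{n-1}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\E}{\mathcal{E}}
\newenvironment{pf}{\medskip\noindent{\it Proof:}\;}{\hfill$\Box$\medskip}
\begin{document}

\begin{center}
{\bf\Large The Semi-Classical Scattering Amplitude as a Partial Fourier
Transform of the Resolvent}
\end{center}

\noindent
Claude. Autonomous unpublished manuscript

\begin{abstract}
A theorem of Alexandrova says that in black box scattering the
semi-classical amplitude is a Fourier integral operator wherever the cut-off
resolvent is one. We give a short proof. Between an incoming and an outgoing
point, the resolvent kernel is microlocally a superposition of plane waves
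weighted by the scattering kernel. A partial Fourier transform and a factor
of modulus one undo this superposition. The argument lowers the order
obtained for the amplitude by $(n+1)/2$. It also shows that along an
undeflected ray the statement must be made for the scattering matrix, and it
determines when the statement remains true there for the amplitude.
\end{abstract}

\section{Introduction and Statement of Results}

Let $P(h)$ be a self-adjoint operator which agrees with
$P_0=-\frac12h^2\Delta$ outside a ball in $\R^n$, $n\geq2$. Its scattering
amplitude at energy $\lambda>0$ is the far field of the wave scattered from
a plane wave. We give an elementary proof of the main theorem of \cite{A1},
which passes from Lagrangian regularity of the resolvent of $P(h)$ to
Lagrangian regularity of the amplitude.

\subsection{A Survey of Earlier Results}

Expansions of the amplitude as a finite sum over non-degenerate classical
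rays are due to Majda \cite{Ma}, Guillemin \cite{G}, Vainberg \cite{V},
Robert and Tamura \cite{RT2}, and Michel \cite{Mi}, among others.

Alexandrova \cite{A1} removed the non-degeneracy condition. She starts from
a formula of Petkov and Zworski \cite{PZ}, which writes the amplitude as a
Fourier transform of the cut-off resolvent restricted to a product of
spheres. Test operators are moved through this transform by an Egorov
theorem for manifolds of unequal dimensions \cite{A2}, and the result is
bounded by an $L^2$ restriction estimate. Her proof also uses the symmetry
and smoothness of the resolvent kernel and the unitarity of the scattering
matrix.

For smooth short range potentials, off the diagonal, the corresponding result
is obtained from the Isozaki--Kitada parametrices in \cite{A3} and, with the
optimal order, by Alexandrova, Bony and Ramond \cite{ABR}. Hassell and Wunsch
\cite{HW} treat non-trapping asymptotically conic manifolds. They construct
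the resolvent as a Legendre distribution and recover the scattering matrix as
its boundary value at infinity. Ingremeau \cite{I} describes the scattering
matrix of a smooth non-trapping potential by propagating Gaussian states.

We run the argument of \cite{A1} in the opposite direction and express the
resolvent through the amplitude. The map to be inverted is then a multiple of
an explicit unitary operator, so the only estimates needed are integration by
parts and Plancherel's theorem. None of the tools from \cite{A1} listed above
is used, apart from the formula of \cite{PZ}, which we rederive. The
ingredients are classical. The superposition of plane waves is the angular
spectrum representation of optics \cite[Chapter 3]{MW}, and the unitary
operator is a constant coefficient instance of the normal form of Duistermaat
and H\"ormander \cite{DH}.

\subsection{Statement of Main Theorem}

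We use the black box framework of \cite{SZ}, with the scatterer contained in
the closed ball $B=B(0,R_0)$. We suppose that the resolvent has no pole at
$\lambda$, and write $R=(P(h)-\lambda-i0)^{-1}$. The amplitude $A$ and the
scattering matrix $S$ are recalled in Section \ref{srep}. They satisfy
\[
A=a_h(S-I),\qquad a_h=c(n,\lambda)\,h^{\frac{n-1}2},\quad c(n,\lambda)\neq0.
\]
Put $k=\sqrt{2\lambda}$, $M=\Sp\times\Sp$, and
\[
\Sigma=\{(x,y;k\omega,-k\theta):x,y\in\R^n,\ (\omega,\theta)\in M\}
\subset T^*\R^{2n}.
\]
Define $\Pi:\Sigma\to T^*M$ by
\[
\Pi(x,y;k\omega,-k\theta)=
\big(\omega,-k\,d_\omega(x\cdot\omega);\ \theta,k\,d_\theta(y\cdot\theta)\big).
\]
This is the map $\pi_1\circ(\pi_2|_{\Lambda(\lambda)})^{-1}$ of \cite{A1},
with the usual change of sign of the covectors in $T^*\R^{2n}$.

Fix $q=(x_*,y_*;k\omega_0,-k\theta_0)\in\Sigma$ with $x_*\neq y_*$, and let
$\bar p=\Pi(q)$. We take $x_*$ to be {\it outgoing} and $y_*$ to be
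{\it incoming}, that is,
\begin{equation}\label{rays}
x_*+[0,\infty)\,\omega_0\quad\text{and}\quad y_*-[0,\infty)\,\theta_0
\quad\text{do not meet }B.
\end{equation}
We call $q$ {\it forward} if $\omega_0=\theta_0$ and
$x_*\in y_*+(0,\infty)\,\omega_0$. The class $I^r_h$ below is defined in
Section \ref{sana}.

\begin{Assume}\label{as1}
For some $s\in\R$, we have
$\|\varphi R\varphi\|_{L^2\to L^2}=\bigO(h^s)$ whenever
$\varphi\in C_c^\infty(\R^n)$ is constant on $B$.
\end{Assume}

\begin{Assume}\label{as2}
There is a Lagrangian submanifold $\Lambda_R\subset\Sigma$ of $T^*\R^{2n}$,
closed near $q$, such that
\[
DK_{\tilde\chi_2R\tilde\chi_1}\in I^r_h(\R^{2n},\Lambda_R).
\]
Here $\tilde\chi_2,\tilde\chi_1\in C_c^\infty(\R^n\setminus B)$ have disjoint
supports and equal $1$ near $x_*$ and $y_*$ respectively, and $D$ is a
pseudodifferential cut-off, microlocally the identity near $q$.
\end{Assume}

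In \cite{A1} the second assumption is made along the product of an outgoing
and an incoming segment. Any point of that product with $x\neq y$ can serve
as $q$, and all of them give the same $\bar p$. Condition \eqref{rays} spells
out the words ``outgoing'' and ``incoming''. Without it the assumption might
concern free propagation only.

\medskip\noindent
{\bf Main Theorem.} {\em Under Assumptions \ref{as1} and \ref{as2}, there is
a neighborhood $W$ of $q$ such that $\Lambda=\Pi(\Lambda_R\cap W)$ is a
smooth Lagrangian submanifold of $T^*M$. For every pseudodifferential
operator $C$ of order $0$ on $M$ with symbol supported near $\bar p$, the
following holds.

{\rm(a)} If $q$ is not forward, then
\[
CK_A\in I_h^{r-\frac n2}(M,\Lambda)\subset I_h^{r+\frac12}(M,\Lambda).
\]

{\rm(b)} If $q$ is forward, then $CK_S\in I_h^{r-\frac12}(M,\Lambda)$.
Equivalently, {\rm(a)} holds with $A+a_hI$ in place of $A$.}

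\medskip
The conclusion stated in the July 2004 version of \cite{A1} is
$CK_A\in I_h^{r+1/2}$, with no distinction between the two cases. Part (a)
contains it for all non-forward $q$, in particular whenever
$\omega_0\neq\theta_0$. For forward $q$ it can fail, because of the term
$-a_hI$ in $A$. Corollary \ref{cor} deduces it from (b) in all the remaining
cases in which it is true.

Only the part of $\Lambda_R$ near $q$ enters the theorem. This gives the
strongest statement, since enlarging $\Lambda$ enlarges $I_h^r(M,\Lambda)$.
If $\Lambda_R$ is closed in $T^*\R^{2n}$, the proof of Lemma \ref{geom} shows
that it is a union of fibers of $\Pi$, so that $\Lambda=\Pi(\Lambda_R)$ near
$\bar p$. If $q\notin\Lambda_R$, then $\Lambda$ is empty.

Section \ref{sprel} collects standard material. Section \ref{sgeom}
constructs $\Lambda$, and Section \ref{sproof} proves the theorem. Section
\ref{sappl} applies it to the forward direction.

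\subsection{Notation}

The Schwartz kernel of an operator $L$ is $K_L$. The pairing
$\langle u,v\rangle=\int uv$ is bilinear, and
$\mathcal F_hu(\Xi)=\int e^{-iX\cdot\Xi/h}u(X)\,dX$. We write $X=(x,y)$,
$m=(\omega,\theta)$ and $\Xi(m)=(k\omega,-k\theta)$, so that
\begin{equation}\label{Pi}
\Pi\big(X;\Xi(m)\big)=\big(m,-d_m(X\cdot\Xi(m))\big).
\end{equation}

\section{Preliminaries}\label{sprel}

\subsection{Tools from Semi-Classical Analysis}\label{sana}

Let $Y$ be a Euclidean space or a compact manifold, of dimension $d$. A
family of distributions on $Y$ is {\it tempered} if it is $\bigO(h^{-N})$ in
$\langle X\rangle^NH^{-N}(Y)$ for some $N$. An operator is {\it residual} if
its kernel is $\bigO(h^\infty)$ in the Schwartz topology. Let $\Psi^c(Y)$
consist of the quantizations of compactly supported symbols
$a\sim\sum_{j\geq0}h^ja_j$, plus residual operators. We use only the basic
calculus of this class: composition, the reduction of amplitudes to symbols,
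$L^2$ boundedness and coordinate invariance \cite[Chapters 4, 9, 14]{Z}.

\begin{Def}
A tempered family $u$ belongs to $I_h^r(Y,\Lambda)$ if
\begin{equation}\label{iter}
\|A_0\cdots A_Nu\|_{L^2}=\bigO\big(h^{N-r-\frac d4}\big)
\end{equation}
for all $N\geq0$ and all $A_j\in\Psi^c(Y)$ such that the principal symbols of
$A_0,\dots,A_{N-1}$ vanish on $\Lambda$. We say that $u\in I^r_h(\Lambda)$
{\em at} $p\in T^*Y$ if \eqref{iter} holds for those $A_j$ whose wavefront
sets lie in some fixed neighborhood of $p$.
\end{Def}

The first notion is that of \cite{A1}. The second is its local form. Indeed,
if $Du\in I_h^r(Y,\Lambda)$ and $D$ is microlocally the identity near $p$,
then $u\in I^r_h(\Lambda)$ at $p$, because $A_Nu=A_NDu+\bigO(h^\infty)$.
Conversely, if $u\in I^r_h(\Lambda)$ at $p$, then $Cu\in I_h^r(Y,\Lambda)$
for $C$ supported near $p$. To see this, apply \eqref{iter} to
$A_0C',\dots,A_{N-1}C',A_NC$, where $C'$ is supported near $p$ and is
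microlocally the identity near $WF_h(C)$.

For tempered families we write $u\equiv v$ at $p$ if
$A_0(u-v)=\bigO(h^\infty)$ in $L^2$ for all $A_0\in\Psi^c$ with wavefront set
near $p$. Membership in $I^r_h(\Lambda)$ at $p$ respects this relation. On
Euclidean space, $u\equiv v$ at $(X_*;\Xi_*)$ as soon as
$\mathcal F_h(\phi(u-v))=\bigO(h^\infty)$ uniformly near $\Xi_*$, for one
$\phi\in C_c^\infty$ equal to $1$ near $X_*$.

\begin{Lem}\label{conj}
Let $U$ be one of the following unitary operators on $L^2(\R^d)$, and let
$\kappa$ be the canonical transformation listed with it.

{\rm(i)} Multiplication by $e^{i\varphi/h}$, where $\varphi$ is real with
polynomially bounded derivatives. Here
$\kappa(X;\Xi)=(X;\Xi+\varphi'(X))$.

{\rm(ii)} The normalized inverse of $\mathcal F_h$ in some of the variables,
$\zeta$ say. Here $\kappa$ sends $(\zeta;\sigma)$ to $(-\sigma;\zeta)$ and
fixes the other variables.

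Then $Uu\in I^r_h(\kappa(\Lambda))$ at $\kappa(p)$ if and only if
$u\in I^r_h(\Lambda)$ at $p$.
\end{Lem}

\begin{pf}
Since $U$ is unitary, it is enough to check that conjugation by $U^{\pm1}$
preserves $\Psi^c$ and moves principal symbols and wavefront sets by
$\kappa^{\pm1}$. In case (ii), conjugation transforms the Weyl symbol exactly
by $\kappa$ \cite[Theorem 18.5.9]{H}. In case (i) we use Kuranishi's device.
Write $\varphi(X)-\varphi(X')=(X-X')\cdot\Phi(X,X')$ with $\Phi$ smooth and
$\Phi(X,X)=\varphi'(X)$. The kernel of $Ua(X,hD)U^{-1}$ is then
\[
(2\pi h)^{-d}\int e^{i(X-X')\cdot\Xi/h}\,a\big(X,\Xi-\Phi(X,X')\big)\,d\Xi ,
\]
and on $X=X'$ this amplitude is $a\circ\kappa^{-1}$.
\end{pf}

\subsection{Representation of the Amplitude and the Resolvent}\label{srep}

Let $R_0^\pm=(P_0-\lambda\mp i0)^{-1}$, $e_\theta(x)=e^{ik\theta\cdot x/h}$,
and
\[
Eu(\omega)=\langle e_{-\omega},u\rangle,\qquad
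E^*f=\int_{\Sp}f(\theta)\,e_\theta\,d\theta .
\]
We recall two classical facts about $R_0^\pm$ (see \cite[Chapter 3]{DZ}).
The first is Stone's formula, which is the identity
$(\rho-i0)^{-1}-(\rho+i0)^{-1}=2\pi i\,\delta(\rho)$ on the Fourier side:
\begin{equation}\label{stone}
R_0^+-R_0^-=\gamma E^*E,\qquad \gamma=2\pi i\,k^{n-2}(2\pi h)^{-n}.
\end{equation}
The second is that the kernel of $R_0^+$ is
$\frac i{2h^2}\big(\frac k{2\pi h\rho}\big)^{\frac{n-2}2}
H^{(1)}_{\frac{n-2}2}(k\rho/h)$ with $\rho=|x-y|$, and that of $R_0^-$ is its
conjugate. By the asymptotics of Hankel functions,
\begin{equation}\label{green}
K_{R_0^\pm}(x,y)=e^{\pm ik|x-y|/h}\,g_\pm(|x-y|;h),
\end{equation}
where every derivative of $g_\pm$ is $\bigO(h^{-(n+1)/2})$ on compact subsets
of $(0,\infty)$. For fixed $h$,
$g_+(\rho;h)=b_h\rho^{-(n-1)/2}(1+\bigO(1/\rho))$ as $\rho\to\infty$, where
$b_h$ is a non-zero constant times $h^{-(n+1)/2}$. In particular $R_0^\pm$
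and $E^*E$ are symmetric for $\langle\cdot,\cdot\rangle$.

Fix a closed ball $B'=B(0,R_1)$, $R_1>R_0$, which the half-lines \eqref{rays}
do not meet. Take $\chi_1,\chi_2\in C_c^\infty$ supported in $B'$, with
$\chi_1=1$ near $B$ and $\chi_2=1$ near $\supp\chi_1$. Set
\[
T=[P_0,\chi_2]\,R\,[P_0,\chi_1].
\]
The commutators are first order operators with coefficients supported in
$B'\setminus B$. Assumption \ref{as1} therefore gives
\begin{equation}\label{Tbound}
|\langle v,Tu\rangle|\leq\text{const}\cdot h^s\,
\|v\|_{C^1(B')}\|u\|_{C^1(B')}.
\end{equation}
We have the identities
\begin{equation}\label{ids}
\begin{aligned}
R(1-\chi_1)&=(1-\chi_1)R_0^++R[P_0,\chi_1]R_0^+,\\
(1-\chi_2)R[P_0,\chi_1]&=-R_0^+T.
\end{aligned}
\end{equation}
To verify them, replace $\lambda$ by $z$ with $\operatorname{Im}z>0$, and
apply $P(h)-z$ to the first and $P_0-z$ to the second. Then let
$z\to\lambda$. Together they give, for $u,v\in C_c^\infty(\R^n\setminus B')$,
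\begin{equation}\label{res}
\langle v,Ru\rangle=\langle v,R_0^+u\rangle-\langle R_0^+v,TR_0^+u\rangle.
\end{equation}

The solution of $(P(h)-\lambda)\psi=0$ which differs from $e_\theta$ by an
outgoing wave is $\psi=(1-\chi_1)e_\theta+R[P_0,\chi_1]e_\theta$. By
definition, $K_A(\omega,\theta)$ is the coefficient of
$\rho^{-(n-1)/2}e^{ik\rho/h}$ in $(\psi-e_\theta)(\rho\omega)$ as
$\rho\to\infty$. Outside $B'$ we have $\psi-e_\theta=-R_0^+Te_\theta$ by
\eqref{ids}, so \eqref{green} gives $A=-b_hETE^*$. The scattering matrix is
\begin{equation}\label{S}
S=I-\gamma ETE^*,
\end{equation}
and $A=a_h(S-I)$ with $a_h=b_h/\gamma$.

\section{Scattering Geometry}\label{sgeom}

Choose orthonormal coordinates separately in the two copies of $\R^n$, so
that $\omega_0$ and $-\theta_0$ are the last basis vectors. Split $X$ as
$(z,t)$, with $z=(x',y')\in\R^{2n-2}$ and $t=(x_n,y_n)\in\R^2$. Near
$m_0=(\omega_0,\theta_0)$, the functions $\zeta=(k\omega',-k\theta')$ are
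coordinates on $M$, and
\[
\Xi(m)=(\zeta,\mu(\zeta))
\]
with $\mu$ smooth. After shrinking the chart, extend $\mu$ to an element of
$C_c^\infty(\R^{2n-2};\R^2)$. Define the unitary operator
\[
Uf(z,t)=(2\pi h)^{1-n}\int e^{i(z\cdot\zeta+t\cdot\mu(\zeta))/h}
f(\zeta,t)\,d\zeta .
\]
It is an operator of type (i) in Lemma \ref{conj} followed by one of type
(ii). Its canonical transformation is
\[
\kappa(\zeta,t;\sigma,\tau)=
\big(-\sigma-\partial_\zeta(t\cdot\mu(\zeta)),\,t;\ \zeta,\,\tau+\mu(\zeta)\big).
\]
Near $q$, therefore, $\kappa^{-1}(\Sigma)=\{\tau=0\}$. At the image point we
have $\sigma=-\partial_\zeta(z\cdot\zeta+t\cdot\mu(\zeta))$, so by \eqref{Pi}
\begin{equation}\label{proj}
\Pi\circ\kappa(\zeta,t;\sigma,0)=(\zeta;\sigma).
\end{equation}
Regrouping the variables, $\kappa^{-1}(q)=(\bar p,(t_*;0))$ for some
$t_*\in\R^2$.

\begin{Lem}\label{geom}
For a suitable neighborhood $W$ of $q$, the set
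$\Lambda=\Pi(\Lambda_R\cap W)$ is a Lagrangian submanifold of $T^*M$, and
$\kappa^{-1}(\Lambda_R)=\Lambda\times\{\tau=0\}$ near $\kappa^{-1}(q)$.
\end{Lem}

\begin{pf}
If $q\notin\Lambda_R$, take $W$ disjoint from $\Lambda_R$. Otherwise,
$\tau_1$ and $\tau_2$ vanish on the Lagrangian $\kappa^{-1}(\Lambda_R)$, so
their Hamilton fields $\partial_{t_1}$, $\partial_{t_2}$ are tangent to it.
Locally it is thus the product of a disc in $t$ with its transversal slice
$\{t=t_*\}$. The slice is isotropic of dimension $2n-2$, and it equals
$\Lambda$ by \eqref{proj}.
\end{pf}

\section{Proof of Main Theorem}\label{sproof}

Let $\varepsilon=1$ if $q$ is forward and $\varepsilon=0$ otherwise, and let
$w$ be the kernel of $\varepsilon I-\gamma ETE^*$. By \eqref{S},
$w=a_h^{-1}K_A$ in case (a) and $w=K_S$ in case (b). In both cases we must
show that
\begin{equation}\label{goal}
w\in I_h^{r-\frac12}(\Lambda)\quad\text{at }\bar p.
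\end{equation}
By \eqref{Tbound}, $w$ is a measure on $M$ whose total variation is bounded
by a power of $h^{-1}$. Hence $w$ is tempered, and so is the superposition of
plane waves
\[
\E w(X)=\int_Me^{iX\cdot\Xi(m)/h}\,w(m)\,dm ,
\]
which is the kernel of $E^*(\varepsilon I-\gamma ETE^*)E$. The kernel
$K_{\tilde\chi_2R\tilde\chi_1}$ is tempered by Assumption \ref{as1}.

\medskip\noindent
{\it Step 1. We show that}
\begin{equation}\label{key}
K_{\tilde\chi_2R\tilde\chi_1}\equiv\gamma\,\E w\quad\text{at }q.
\end{equation}
Let $v(x)=\phi_2(x)e^{-ix\cdot\xi/h}$ and $u(y)=\phi_1(y)e^{-iy\cdot\eta/h}$.
Here $\phi_2$ and $\phi_1$ are cut-offs with small supports, equal to $1$
near $x_*$ and $y_*$, and $(\xi,\eta)$ is close to $(k\omega_0,-k\theta_0)$.
By the Fourier criterion of Section \ref{sana}, it suffices to prove,
uniformly in $(\xi,\eta)$, that
\begin{equation}\label{pair}
\langle v,Ru\rangle=\varepsilon\langle v,\gamma E^*Eu\rangle
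-\langle\gamma E^*Ev,\,T\gamma E^*Eu\rangle+\bigO(h^\infty).
\end{equation}
We compare this with \eqref{res} term by term.

By \eqref{green}, $R_0^-v(x_1)$ is an integral in $x$ with phase
$-k|x_1-x|-x\cdot\xi$. At $(x,\xi)=(x_*,k\omega_0)$ this phase is stationary
only if $x_1\in x_*+(0,\infty)\,\omega_0$, which excludes $x_1\in B'$. By
compactness, its gradient stays away from zero for $x_1\in B'$ and nearby
$(x,\xi)$. Integration by parts gives $R_0^-v=\bigO(h^\infty)$ in $C^1(B')$.
The other half-line in \eqref{rays} gives the same bound for $R_0^-u$. Also,
$R_0^+u$ and $R_0^+v$ are polynomially bounded in $C^1(B')$. So by
\eqref{stone} and \eqref{Tbound}, the second terms of \eqref{res} and
\eqref{pair} differ by $\bigO(h^\infty)$.

Next, $\langle v,R_0^\pm u\rangle$ is an integral in $(x,y)$ with phase
$\pm k|x-y|-x\cdot\xi-y\cdot\eta$. At $q$ this is stationary only if
\[
\omega_0=\theta_0=\pm\frac{x_*-y_*}{|x_*-y_*|}.
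\]
If $q$ is not forward, it follows that
$\langle v,R_0^+u\rangle=\bigO(h^\infty)$. If $q$ is forward, then
$\langle v,R_0^-u\rangle=\bigO(h^\infty)$, and we apply \eqref{stone}. In
both cases the first terms of \eqref{res} and \eqref{pair} differ by
$\bigO(h^\infty)$. This proves \eqref{key}.

\medskip\noindent
{\it Step 2. We invert $\E$.}
Let $\psi_0\in C^\infty(M)$ be supported in the chart of Section \ref{sgeom}
and equal to $1$ near $m_0$. The transform $\mathcal F_h\E((1-\psi_0)w)$
vanishes near $\Xi(m_0)$, so $\E((1-\psi_0)w)\equiv0$ at $q$. Write
$dm=J(\zeta)\,d\zeta$ and $\tilde w=J\psi_0w$. By the definition of $U$,
\[
\E(\psi_0w)=(2\pi h)^{n-1}\,U(\tilde w\otimes1),
\]
where $1$ is the constant function of $t$. Since $\gamma(2\pi h)^{n-1}$ is a
non-zero constant times $h^{-1}$, Assumption \ref{as2} and \eqref{key} give
$U(\tilde w\otimes1)\in I_h^{r-1}(\Lambda_R)$ at $q$. By Lemmas \ref{conj}
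and \ref{geom},
\begin{equation}\label{dummy}
\tilde w\otimes1\in I_h^{r-1}\big(\Lambda\times\{\tau=0\}\big)
\quad\text{at }(\bar p,(t_*;0)).
\end{equation}

It remains to discard the variable $t$. Let $Q=\beta(t)\beta_1(hD_t)$, where
$\beta\not\equiv0$ is a cut-off supported near $t_*$, and $\beta_1$ is a
cut-off supported near $0$ and equal to $1$ near $0$. Then
$Q^{N+1}1=\beta^{N+1}+\bigO(h^\infty)$ in $L^2(\R^2)$, so its norm is bounded
below as $h\to0$. If $A_0,\dots,A_N$ are test operators for $\Lambda$ at
$\bar p$, then the $A_j\otimes Q$ are test operators for \eqref{dummy}. Hence
\[
\|A_0\cdots A_N\tilde w\|_{L^2}\,\|Q^{N+1}1\|_{L^2}
=\bigO\big(h^{N-(r-1)-\frac n2}\big)
=\bigO\big(h^{N-(r-\frac12)-\frac{2n-2}4}\big).
\]
The factor $J\psi_0$ is smooth and non-zero near $m_0$, so it can be absorbed
into $A_N$. This gives \eqref{goal} and proves the theorem. \hfill$\Box$

\section{Application to the Forward Direction}\label{sappl}

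If $q$ is forward, then $\bar p$ lies in the conormal bundle $N^*\Delta_M$ of
the diagonal of $M$. The order in (b) cannot be improved: for $P(h)=P_0$,
formula \eqref{green} gives $r=\frac12$, and $S=I$ has order exactly $0$. For
the amplitude itself we have the following criterion.

\begin{Cor}\label{cor}
Let Assumptions \ref{as1} and \ref{as2} hold, with $q$ forward. Then
$CK_A\in I_h^{r+1/2}(M,\Lambda)$ for all $C$ supported near $\bar p$ if and
only if $\Lambda=N^*\Delta_M$ near $\bar p$ and $r\geq-n/2$.
\end{Cor}

\begin{pf}
By (b), the assertion about $A$ is equivalent to
$a_hCK_I\in I_h^{r+1/2}(M,\Lambda)$. We use two standard facts. Applying an
element of $\Psi^c(M)$ to the kernel of a pseudodifferential operator on
$\Sp$ gives the kernel of an element of $\Psi^c(\Sp)$, and principal symbols
multiply after restriction to $N^*\Delta_M\simeq T^*\Sp$. The $L^2$ norm of
such a kernel is $\bigO(h^{-(n-1)/2})$, and it has exactly this size unless
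the principal symbol vanishes identically.

It follows that $a_hCK_I\in I_h^{(1-n)/2}(M,N^*\Delta_M)$, which proves
sufficiency. It also follows that $\|A_0\cdots A_Na_hCK_I\|_{L^2}$ is bounded
below when $C$ and all the $A_j$ are elliptic at a common point of
$N^*\Delta_M$. Taking $N=0$ in \eqref{iter} forces $r\geq-n/2$. Taking $N$
large forces every point of $N^*\Delta_M$ near $\bar p$ to lie in $\Lambda$.
The two manifolds have the same dimension, so they coincide near $\bar p$.
\end{pf}

The criterion can fail. Let $P(h)=P_0+V$, where $V\in C_c^\infty(\R^n)$ is
radial and non-increasing, $V(0)>\lambda$, and $V'<0$ where $V=\lambda$. On
the energy surface, the derivative of $x\cdot\xi$ along the flow is
$|\xi|^2-|x|V'\geq\text{const}>0$. Thus $\lambda$ is non-trapping, and
Assumption \ref{as1} holds with $s=-1$ \cite{RT1}. Take $q$ forward, on a
line through the origin. The incoming ray is reflected and never reaches
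$x_*$. Off the diagonal, the wavefront set of a non-trapping outgoing
resolvent lies in the forward flow relation (see \cite[Theorem 1.1]{HW}), so
$K_R\equiv0$ at $q$. Assumption \ref{as2} therefore holds for every
$\Lambda_R$ and every $r$. By (b), $K_S\equiv0$ at $\bar p$, while
$K_A\equiv-a_hK_I$ is not negligible there. This term is the wave which
cancels the incident one in the shadow of the barrier.

\end{document}
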